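\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{\Omega}}

\begin{document}

\title[Hilbert transforms along random walks]{A sharp $L\log\log L$-theory for ergodic Hilbert transforms along arbitrary random walks on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integrability needed for the almost everywhere existence of the ergodic Hilbert transform
$$
\sum_{n\geq1}\frac{T^nf-T^{*n}f}{n}.
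$$
Here $T$ is the averaging operator of a probability measure $\mu$ on a countable abelian group which acts by measure preserving transformations. If $\mu$ is a point mass, then $L_1$ suffices by Cotlar's theorem. For general $\mu$, the standard dilation argument requires $L\log L$. We prove that the correct class is $L\log\log L$. The maximal transform satisfies a weak type inequality on this class with an absolute constant, and no condition is imposed on $\mu$. On the other hand, there is a single measure on $\bZ$ for which the series diverges almost everywhere for some function in any prescribed larger Orlicz class. In particular, Cotlar's theorem in $L_1$ does not extend to random walks. For general doubly stochastic operators, $L\log L$ cannot be improved. The upper bound rests on a Calder\'on-Zygmund decomposition adapted to the walk, and the lower bound on the asymmetry between sumsets and difference sets.
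\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ergodic Hilbert transform is the basic singular integral of ergodic theory. Cotlar \cite{Cot} proved that if $\tau$ is an invertible measure preserving transformation, then
$$
\sum_{n\geq1}\frac{f\circ\tau^{n}-f\circ\tau^{-n}}{n}
$$
converges almost everywhere for every $f\in L_1$. See \cite{Cal,Pet} for other proofs, and \cite{Cam,Sato} for operator versions on $L_p$ with $p>1$.

In this article the deterministic motion is replaced by a random walk. Given a probability measure $\mu$ on a countable abelian group $G$ and a measure preserving action $x\mapsto x+g$, we study
\begin{equation}\label{def H}
H_Nf:=\sum_{n=1}^{N}\frac{T^nf-T^{*n}f}{n},\qquad Tf(x):=\sum_{g\in G}\mu(g)f(x-g).
\end{equation}
The adjoint $T^*$ corresponds to the time-reversed walk. For translations on $\bZ$, the limit of $H_N$ is the Fourier multiplier $-2i\arg(1-\hat\mu)$, so it measures the failure of reversibility.

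The $L_p$-theory of \eqref{def H} for $p>1$ is a known consequence of Cotlar's theorem. As in Rota's work \cite{Rota}, $T^n$ and $T^{*n}$ can be written as conditional expectations of the powers of one invertible transformation. On a probability space this also gives convergence for $f\in L\log L$. The method stops there, because conditional expectations are not bounded on weak $L_1$.

The classical Calder\'on-Zygmund theory does not fill the gap either, since the kernels $\mu^{*n}$ need not have any smoothness. In the related problem of the convergence of $T^nf$, the positive results in $L_1$ assume monotonicity, moments, or regularity of $\hat\mu$ (see \cite{BJR,BC,Wed,Cuny}). To our knowledge, it has been open whether Cotlar's theorem holds in $L_1$ for all random walks, and we know of no result for general $\mu$ below $L\log L$.

We settle this endpoint problem. Our results go beyond the dilation method in two directions:
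\begin{itemize}
\item[(1)] The series converges almost everywhere on $L\log\log L$ for every $\mu$. The constant in the maximal inequality does not depend on the measure, the group or the action.
\item[(2)] No larger Orlicz class is possible, already for one measure on $\bZ$. Moreover, the gain over $L\log L$ disappears for general doubly stochastic operators.
\end{itemize}

Let us describe the proof. We split $f$ into pieces $f_k$, where $2^k$ is the time which the mass of $f_k$ needs to spread out to height $\eta$. The main difficulty is that one splitting must serve both the forward and the backward walk. We construct it by a filling procedure for a symmetrized walk, and then use commutativity twice. First, it shows that both walks rarely leave an exceptional set well before time $2^k$. Second, it shows that $K$ independent attempts to spread out all fail with probability $2^{-K}$. For $K$ of order $\log(\|f\|_\infty/\eta)$ this gives an $L_2$-estimate, and in $L_2$ the two walks can be compared by the spectral theorem. The $\log K$ dyadic scales between $2^k$ and $K2^k$ are estimated trivially. They produce the double logarithm.

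Several ingredients have predecessors. The filling idea goes back to Chacon and Ornstein \cite{CO}, and the related method of partial balayage was recently used for weak type estimates by Spector and Stockdale \cite{SS}. Smoothing each bad piece at its own scale is the method of Duong and McIntosh \cite{DM}. A double logarithm arising from intermediate scales appears in the work of Seeger, Tao and Wright \cite{STW}. Our counterexample uses the lattice simplex, which is the standard example of a set with many more differences than sums (see \cite{HRY}).

We close this section with notation. We write $\|\cdot\|_p$ for the norm of $L_p$, $\one_E$ for the indicator of $E$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. For a measure $\nu$ on $G$ we put $\check\nu(g)=\nu(-g)$. The group $\bZ_P=\bZ/P\bZ$ carries the uniform probability measure. Unless stated otherwise, $C$ denotes an absolute constant, whose value may change between occurrences.

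\section{Main results}

Let $(X,m)$ be a $\sigma$-finite measure space on which a countable abelian group $G$ acts by measure preserving bijections. For a probability measure $\pi$ on $G$, set
$$
T_\pi f(x):=\sum_{g\in G}\pi(g)f(x-g).
$$
These operators commute with each other, are positive contractions on every $L_p$, and preserve integrals. Also $T_\pi^*=T_{\check\pi}$. We fix $\mu$, put $T=T_\mu$, and define
$$
H^\sharp f:=\sup_{N\geq1}|H_Nf|,\qquad \Phi(t):=t\log\log(e^e+t).
$$
Our main result is the following.

\begin{theorem}\label{thm upper}
There is an absolute constant $C$ such that for all $G$, $\mu$, $(X,m)$ as above, all $f\in L_1$ and all $\lambda>0$,
\begin{equation}\label{main estimate}
m\{H^\sharp f>\lambda\}\leq C\int_X\Phi\left(\frac{|f|}{\lambda}\right)dm.
\end{equation}
Furthermore, if $\int_X\Phi(|f|)\,dm<\infty$, then $H_Nf$ converges almost everywhere.
\end{theorem}

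The next theorem shows that $\Phi$ is optimal.

\begin{theorem}\label{thm lower}
There is a probability measure $\mu$ on $\bZ$ with the following property. Let $\bZ$ act on a standard probability space by an aperiodic invertible measure preserving transformation. Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Psi(t)=o(t\log\log t)$ as $t\to\infty$. Then there is a nonnegative $f\in L_1$ such that
$$
\int_X\Psi(f)\,dm<\infty\quad\text{and}\quad \sup_N H_Nf=\infty\ \text{ almost everywhere}.
$$
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm upper} needs no aperiodicity, moment or scaling condition. For instance, it covers any $\mu$ on $\bZ$ whose tails are slowly varying, however irregular its support may be.

(ii) In Section \ref{sec further} we treat general doubly stochastic operators, and also the generators of L\'evy processes on $\bR^d$. For probability spaces, the resulting picture is as follows.
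\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Class of operators & Optimal space & Reference\\
\hline\hline
measure preserving transformations & $L_1$ & \cite{Cot}\\
random walks on abelian groups & $L\log\log L$ & Theorems \ref{thm upper}, \ref{thm lower}\\
doubly stochastic operators & $L\log L$ & Theorem \ref{thm general}\\
\hline
\end{tabular}
\end{center}
\end{remark}

\section{Estimates of the resolvents}

We use two classical results. The first is the Hopf-Dunford-Schwartz maximal theorem (see \cite[Chapter VIII]{DS}). It implies that
$$
\cM f:=\sup_{N\geq1}\max\Big\{\frac1N\sum_{n=0}^{N-1}T^n|f|,\ \frac1N\sum_{n=0}^{N-1}T^{*n}|f|\Big\}
$$
is of weak type $(1,1)$ with an absolute constant, and is bounded on $L_p$ for $p>1$ with a constant depending only on $p$. Note that $|f|\leq\cM f$.

The second is Cotlar's theorem \cite{Cot,Cal}. If $U$ is an invertible measure preserving transformation of a $\sigma$-finite space and $F\in L_1\cup L_2$, then $\sum_{n\geq1}(F\circ U^n-F\circ U^{-n})/n$ converges almost everywhere. The supremum of the moduli of its partial sums is of weak type $(1,1)$ and bounded on $L_2$, with absolute constants.

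\begin{lemma}\label{lem L2}
If $f\in L_2$, then $\|H^\sharp f\|_2\leq C\|f\|_2$ and $H_Nf$ converges almost everywhere.
\end{lemma}

\begin{proof}
On $X\times G^{\bZ}$ with the measure $m\otimes\mu^{\otimes\bZ}$, let
$$
U(x,(\omega_n)_n)=(x-\omega_0,(\omega_{n+1})_n),\qquad F(x,\omega)=f(x).
$$
For $n\geq1$, the integrals of $F\circ U^n$ and $F\circ U^{-n}$ in $\omega$ are $T^nf$ and $T^{*n}f$. Both claims follow from Cotlar's theorem, by Jensen's inequality and dominated convergence in $\omega$.
\end{proof}

For $s>0$ and $r=s/(1+s)$, define
$$
R_s:=\big(I+s(I-T)\big)^{-1}=(1-r)\sum_{n\geq0}r^nT^n,\qquad
\cH_s:=\sum_{n\geq1}\frac{r^n}{n}(T^n-T^{*n}).
$$
Each $R_s$ has the form $T_\pi$ for a probability measure $\pi$. For integers $j\geq0$ we also set
$$
S_j:=R_{2^j}R_{2^j}^*,\qquad Q_j:=\int_{2^j}^{2^{j+1}}R_s\frac{ds}{s},\qquad \cH^\sharp f:=\sup_{j\geq0}|\cH_{2^j}f|.
$$
Thus $S_j=T_{\pi_j}$ for a symmetric probability measure $\pi_j$. Since we may replace $\mu$ by $\check\mu$, every statement below about $R_s$ also holds for $R_s^*$.

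\begin{lemma}\label{lem resolvent}
(i) $|R_sf|\leq\cM f$.

(ii) $\|R_s(I-R_a)f\|_1\leq 2as^{-1}\|f\|_1$ for all $a,s>0$.

(iii) If $0<a<s$ and $f\geq0$, then $R_sR_af\leq(1-a/s)^{-1}R_sf$.

(iv) If $0<s<a$ and $p=s/a$, then $R_a=\sum_{n\geq1}p(1-p)^{n-1}R_s^n$.

(v) $\cH_{2^J}=\cH_1+\sum_{0\leq j<J}(Q_j-Q_j^*)$, and $\|\cH_1f\|_1\leq2\|f\|_1$.

(vi) $H^\sharp f\leq\cH^\sharp f+6\cM f$ and $\cH^\sharp f\leq H^\sharp f+6\cM f$.
\end{lemma}

\begin{proof}
The weights $(1-r)r^n$ decrease and have sum one. Hence $R_s$ is a convex combination of Ces\`aro means, which gives (i). The identity $R_s(I-R_a)=as^{-1}(I-R_s)R_a$ gives (ii). For (iii), insert $R_sT^nf\leq(1+1/s)^nR_sf$ into the series for $R_a$. Assertion (iv) follows by summing a geometric series. For (v), note that the derivative of $r^n/n$ in $s$ is $(1-r)r^n/s$, so that $\frac{d}{ds}\cH_s=(R_s-R_s^*)/s$.

Finally, let $s=2^J\leq N<2^{J+1}$. We have $(1-r^n)/n\leq1/(1+s)$ for $n\leq N$, and $r^n/n\leq(1-r)r^n$ for $n>N$. Therefore $|H_Nf-\cH_sf|\leq6\cM f$, and (vi) follows.
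\end{proof}

The next lemma is our substitute for off-diagonal kernel estimates. Suppose that the symmetrized walk is still likely to be in $\Omega$ at time $2^j$. Then the forward and backward walks are unlikely to be outside an enlargement of $\Omega$ at much earlier times.

\begin{lemma}\label{lem leak}
Let $m(\Omega)<\infty$ and $\tO:=\{\cM\cM\cM\one_\Omega>1/32\}$. Then $m(\tO)\leq Cm(\Omega)$. If $S_j\one_\Omega(y)\geq1/2$ and $0<s\leq2^j$, then
$$
R_s\one_{\tO^c}(y)\leq 8s2^{-j}\quad\text{and}\quad R_s^*\one_{\tO^c}(y)\leq 8s2^{-j}.
$$
\end{lemma}

\begin{proof}
The bound for $m(\tO)$ follows from the $L_2$-boundedness of $\cM$. By symmetry it is enough to consider $R_s$. Put $a=2^j$ and $p=s/a$, and suppose that $q:=R_s\one_{\tO^c}(y)>8p$. In particular $8p<1$.

Take the following independent random variables:
\begin{itemize}
\item $Z_1,Z_2,\dots$ and $Z'$ with values in $G$, whose laws are the kernel of $R_s$ (for each $Z_i$) and the kernel of $R_a$ (for $Z'$);
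\item $\mathcal N$ with $\bP(\mathcal N=n)=p(1-p)^{n-1}$ for $n\geq1$;
\item $\varepsilon_1,\varepsilon_2,\dots\in\{0,1\}$ with $\bP(\varepsilon_i=1)=8p/q$.
\end{itemize}
Let $E_i=\{\varepsilon_i=1,\ y-Z_i\notin\tO\}$, so that $\bP(E_i)=8p$. By Lemma \ref{lem resolvent} (iv), the point $Y=y-Z_1-\dots-Z_{\mathcal N}+Z'$ satisfies
$$
\bP(Y\in\Omega)=S_j\one_\Omega(y)\geq1/2.
$$

The probability that no $E_i$ with $i\leq\mathcal N$ occurs is
$$
\bE(1-8p)^{\mathcal N}=\frac{p(1-8p)}{p+8p-8p^2}\leq\frac18.
$$
Since $G$ is abelian, the step $Z_i$ may be taken first. Thus the probability that $Y\in\Omega$ and some $E_i$ with $i\leq\mathcal N$ occurs is at most
$$
\sum_{n\geq1}np(1-p)^{n-1}\bE\big[\one_{E_1}R_s^{n-1}R_a^*\one_\Omega(y-Z_1)\big]
=\frac1p\,\bE\big[\one_{E_1}\Gamma^2R_a^*\one_\Omega(y-Z_1)\big],
$$
where $\Gamma=p(I-(1-p)R_s)^{-1}=pI+(1-p)R_a$. By Lemma \ref{lem resolvent} (i), we have $\Gamma^2R_a^*\one_\Omega\leq1/32$ outside $\tO$. So the right-hand side is at most $1/4$. Altogether $\bP(Y\in\Omega)\leq3/8$, which is a contradiction.
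\end{proof}

\section{Estimation of the transform: Calder\'on-Zygmund approach}

Throughout this section $\eta>0$, $\ell\geq1$ is an integer, $K=2^\ell$, and
\begin{equation}\label{size}
f\in L_1,\qquad 0\leq f\leq2^{K/2}\eta.
\end{equation}
We proceed in three stages:
\begin{enumerate}
\item[(i)] Lemma \ref{lem CZ} decomposes $f$ according to the time at which its mass spreads out.
\item[(ii)] Lemma \ref{lem amplify} gives $L_2$-bounds for the smoothed pieces.
\item[(iii)] Theorem \ref{thm local} deduces an estimate for $\cH^\sharp f$.
\end{enumerate}

\begin{lemma}\label{lem CZ}
There are a decomposition $f=f_\infty+\sum_{k\geq0}f_k$ into nonnegative functions, measurable functions $\theta_k:X\times G\to[0,1]$, and a set $\Omega$ with the following properties.

(i) For all $k\geq 0$ and $y$ we have $\sum_z\pi_k(z)\theta_k(y,z)=1/2$. The functions
$$
g_k(x):=\sum_{z\in G}\pi_k(z)f_k(x-z)\theta_k(x-z,z)
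$$
satisfy $\sum_{k\geq0}g_k\leq\eta$.

(ii) $m(\Omega)\leq\|f\|_1/\eta$. If $0\leq j<k\leq\infty$, then $S_j\one_\Omega\geq1/2$ almost everywhere on $\{f_k>0\}$.
\end{lemma}

\begin{proof}
Suppose that $f_j$ and $\theta_j$ have been chosen for $j<k$, with
$$
h:=f-\sum_{j<k}f_j\geq0,\qquad \rho:=\eta-\sum_{j<k}g_j\geq0.
$$
Consider all pairs $(u,\varphi)\in L_2(m)\times L_2(m\otimes\pi_k)$ such that, almost everywhere,
\begin{gather*}
0\leq\varphi(y,z)\leq u(y)\leq h(y),\\
\sum_z\pi_k(z)\varphi(y,z)=\frac{u(y)}2,\qquad \sum_z\pi_k(z)\varphi(x-z,z)\leq\rho(x).
\end{gather*}
This set contains zero and is closed and convex. It is bounded because $h\in L_2$. Hence it is weakly compact, and $\int uh\,dm$ attains its maximum at some $(f_k,\varphi_k)$. Put $\theta_k=\varphi_k/f_k$ where $f_k>0$, and $\theta_k=1/2$ elsewhere. After changes on null sets, this induction gives (i). Let $f_\infty=f-\sum_kf_k$.

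With $k$, $h$ and $\rho$ as above, let $V=\{\rho>g_k\}$. We claim that
\begin{equation}\label{saturation}
S_k\one_V\leq1/2\quad\text{almost everywhere on }\{h>f_k\}.
\end{equation}
Otherwise there are $\delta>0$ and a set $E$ of positive measure on which $h-f_k\geq\delta$ and $S_k\one_{V_\delta}\geq1/2$, where $V_\delta=\{\rho-g_k\geq\delta\}$. Define
$$
u'=\delta\one_E,\qquad \varphi'(y,z)=\frac{\delta\,\one_{V_\delta}(y+z)}{2S_k\one_{V_\delta}(y)}\ \text{ for }y\in E,
$$
and $\varphi'=0$ otherwise. Then $0\leq\varphi'\leq u'$. Since $\pi_k$ is symmetric, $\sum_z\pi_k(z)\varphi'(y,z)=u'(y)/2$. Also $\sum_z\pi_k(z)\varphi'(x-z,z)\leq\delta\one_{V_\delta}(x)$. So $(f_k+u',\varphi_k+\varphi')$ is admissible, contrary to maximality. This proves \eqref{saturation}.

Set $\Omega=\{\sum_kg_k=\eta\}$. Since $\int g_k=\frac12\int f_k$, we have $m(\Omega)\leq\|f\|_1/\eta$. At each stage $k$ we have $V^c\subset\Omega$, and $h>f_k$ wherever some later piece is positive. Thus \eqref{saturation} gives (ii).
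\end{proof}

Property (i) says that one step of $S_k$ carries half of the mass of $f_k$ to a bounded function. We now repeat this step $K$ times.

\begin{lemma}\label{lem amplify}
Let $u_k:=S_k^Kf_k$ and $v:=\sum_{k\geq0}S_{k+\ell}u_k$. Then
$$
\sum_{k\geq0}\|u_k\|_2^2+\|v\|_2^2\leq C\eta\|f\|_1.
$$
\end{lemma}

\begin{proof}
Fix $k$. For $\mathbf z=(z_1,\dots,z_K)\in G^K$ and $1\leq i\leq K$, put
$$
\chi_i(y,\mathbf z)=\theta_k(y,z_i)\prod_{l<i}(1-\theta_k(y,z_l)),\qquad
\chi_{K+1}(y,\mathbf z)=\prod_{l\leq K}(1-\theta_k(y,z_l)).
$$
These functions have sum one. Writing $\bar z=z_1+\dots+z_K$, we obtain $u_k=\sum_{i=1}^{K+1}u_{k,i}$, where
$$
u_{k,i}(x)=\sum_{\mathbf z}\pi_k(z_1)\cdots\pi_k(z_K)f_k(x-\bar z)\chi_i(x-\bar z,\mathbf z).
$$
To bound $u_{k,i}$ for $i\leq K$, use $\chi_i\leq\theta_k(\cdot,z_i)$ and sum over $z_i$ first. This again uses that $G$ is abelian. By Lemma \ref{lem CZ} (i),
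\begin{equation}\label{pieces}
\begin{aligned}
u_{k,i}&\leq S_k^{K-1}g_k, & \|u_{k,i}\|_1&=2^{-i}\|f_k\|_1\qquad(i\leq K),\\
u_{k,K+1}&\leq S_k^Kf_k, & \|u_{k,K+1}\|_1&=2^{-K}\|f_k\|_1.
\end{aligned}
\end{equation}
Since $g_k\leq\eta$ and $f_k\leq2^{K/2}\eta$, it follows that
$$
\|u_k\|_2\leq\Big(\sum_{i\leq K}2^{-i/2}+2^{-K/4}\Big)(\eta\|f_k\|_1)^{1/2}.
$$
This gives the estimate for $\sum_k\|u_k\|_2^2$.

Next, let $v_i=\sum_kS_{k+\ell}u_{k,i}$. Since $(1-1/K)^{-K}\leq4$, Lemma \ref{lem resolvent} (iii) shows that
$$
S_{k+\ell}S_k^nh\leq16S_{k+\ell}h\qquad\text{for }h\geq0\text{ and }n\leq K.
$$
Also, for nonnegative $h_k$ and $\phi$,
$$
\int\phi\sum_kS_{k+\ell}h_k\,dm\leq\int(\cM\cM\phi)\sum_kh_k\,dm.
$$
By duality, $\|\sum_kS_{k+\ell}h_k\|_3\leq C\|\sum_kh_k\|_3$. Together with \eqref{pieces}, this yields
$$
\|v_i\|_3^3\leq C\eta^2\|f\|_1\quad(i\leq K),\qquad \|v_{K+1}\|_3^3\leq C2^K\eta^2\|f\|_1.
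$$
Now use $\|v_i\|_2^2\leq\|v_i\|_1^{1/2}\|v_i\|_3^{3/2}$ and the $L_1$-norms in \eqref{pieces}. We get $\|v_i\|_2^2\leq C2^{-i/2}\eta\|f\|_1$ for $i\leq K$, and $\|v_{K+1}\|_2^2\leq C\eta\|f\|_1$. Summing the norms over $i$ finishes the proof.
\end{proof}

The operator $T$ is a normal contraction on $L_2$. We write $\varphi(T)$ for its Borel functional calculus, and put $\zeta=1-z$ for $|z|\leq1$. Then $\operatorname{Re}\zeta\geq0$. The symbol $r_s=(1+s\zeta)^{-1}$ of $R_s$ satisfies
\begin{equation}\label{symbols}
|r_s|\leq1\wedge(s|\zeta|)^{-1},\qquad |1-r_s|\leq1\wedge s|\zeta|,\qquad |\arg r_s|\leq s|\zeta|.
\end{equation}
We set $\vartheta_j=(2^j|\zeta|)\wedge(2^j|\zeta|)^{-1}$, with $\vartheta_j=0$ at $\zeta=0$.

\begin{theorem}\label{thm local}
Assume \eqref{size}. There are a set $\tO$ and nonnegative functions $F_1,F_2$ such that $\cH^\sharp f\leq F_1+F_2$ almost everywhere outside $\tO$, and
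$$
m(\tO)\leq C\eta^{-1}\|f\|_1,\qquad \|F_1\|_1\leq C\ell\|f\|_1,\qquad \|F_2\|_2^2\leq C\eta\|f\|_1.
$$
\end{theorem}

\begin{proof}
Take $\Omega$ from Lemma \ref{lem CZ} and $\tO$ from Lemma \ref{lem leak}. The bound for $m(\tO)$ is immediate.

\smallskip
\noindent\textbf{Step 1} (The $L_1$ part). Let $D_k=R_{2^{k+\ell}}R_{2^k}^{2K}$, and define
\begin{align*}
F_1=|\cH_1f|&+\one_{\tO^c}\sum_{k\geq0}\ \sum_{0\leq j<k+\ell}(Q_j+Q_j^*)f_k\\
&+\sum_{k\geq0}\ \sum_{j\geq k+\ell}\big(|Q_j(I-D_k)f_k|+|Q_j^*(I-D_k^*)f_k|\big).
\end{align*}
We estimate the contribution of $f_k$ in three ranges of the variable $s$ in the definition of $Q_j$.

If $1\leq s\leq2^{k-1}$, then Lemma \ref{lem CZ} (ii) and Lemma \ref{lem leak} give
$$
\int_{\tO^c}(R_s+R_s^*)f_k\,dm=\int f_k\,(R_s^*+R_s)\one_{\tO^c}\,dm\leq32s2^{-k}\|f_k\|_1.
$$
The integral of this against $ds/s$ is at most $16\|f_k\|_1$. The range $2^{k-1}\leq s\leq2^{k+\ell}$ contributes at most $2(\ell+1)\|f_k\|_1$. For $s\geq2^{k+\ell}$, we telescope the product $D_k$ and use Lemma \ref{lem resolvent} (ii) to obtain
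$$
\|R_s(I-D_k)f_k\|_1\leq\frac{2(2^{k+\ell}+2K2^k)}{s}\|f_k\|_1=\frac{6\cdot2^{k+\ell}}{s}\|f_k\|_1.
$$
The same bound holds for the adjoints, so this range contributes at most $12\|f_k\|_1$. Hence $\|F_1\|_1\leq C\ell\|f\|_1$.

On $\{f_\infty>0\}$, Lemma \ref{lem leak} applies with arbitrarily large $j$. Therefore $Q_jf_\infty$ and $Q_j^*f_\infty$ vanish almost everywhere outside $\tO$. By Lemma \ref{lem resolvent} (v), we have $\cH^\sharp f\leq F_1+F_2$ there, where
$$
F_2=\sup_J\Big|\sum_{0\leq j<J}Y_j\Big|,\qquad Y_j=\sum_{0\leq k\leq j-\ell}(Q_jD_k-Q_j^*D_k^*)f_k.
$$

\smallskip
\noindent\textbf{Step 2} (The $L_2$ part). Let $q_j$ be the symbol of $Q_j$, and let $\omega_k=(r_{2^k}/|r_{2^k}|)^{2K}$. Since $S_k^K$ has symbol $|r_{2^k}|^{2K}$, we have $R_{2^k}^{2K}f_k=\omega_k(T)u_k$. Consequently,
\begin{equation}\label{Y}
Y_j=(Q_j-Q_j^*)v+\sum_{k\geq0}\epsilon_{j,k}(T)u_k,
\end{equation}
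where, with $l=k+\ell$,
$$
\epsilon_{j,k}=\begin{cases}
2i\operatorname{Im}\big[q_j(\omega_kr_{2^l}-|r_{2^l}|^2)\big]&\text{if }l\leq j,\\
-2i\,|r_{2^l}|^2\operatorname{Im}q_j&\text{if }l>j.
\end{cases}
$$
By \eqref{symbols}, we have $|\omega_k-1|\leq2K2^k|\zeta|=2^{l+1}|\zeta|$, and also
$$
|\omega_kr_{2^l}-|r_{2^l}|^2|\leq3(1\wedge2^l|\zeta|),\qquad |q_j|\leq1\wedge(2^j|\zeta|)^{-1},\qquad |\operatorname{Im}q_j|\leq1\wedge2^j|\zeta|.
$$
In both cases it follows that
$$
|\epsilon_{j,k}|\leq6\big(1\wedge2^{j\wedge l}|\zeta|\big)\big(1\wedge(2^{j\vee l}|\zeta|)^{-1}\big)\leq6\big(2^{-|j-l|}\wedge\vartheta_j\big)\leq6\cdot2^{-|j-l|/2}\vartheta_j^{1/2}.
$$
So the last sum in \eqref{Y} equals $\vartheta_j^{1/2}(T)w_j$ for some $w_j$ with
$$
\|w_j\|_2\leq6\sum_k2^{-|j-k-\ell|/2}\|u_k\|_2.
$$
By Young's inequality, $\sum_j\|w_j\|_2^2\leq C\sum_k\|u_k\|_2^2$. Using Lemma \ref{lem resolvent} (v) once more,
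$$
F_2\leq2\cH^\sharp v+\sup_J\Big|\sum_{0\leq j<J}\vartheta_j^{1/2}(T)w_j\Big|.
$$
Apply Lemma \ref{lem L2} and Lemma \ref{lem resolvent} (vi) to the first term, and Lemma \ref{lem partial sums} to the second. Then Lemma \ref{lem amplify} gives $\|F_2\|_2^2\leq C\eta\|f\|_1$.
\end{proof}

\section{Proof of Theorem \ref{thm upper}}

\noindent\textbf{Step 1} (Maximal inequality). Since $\Phi(4t)\leq C\Phi(t)$, we may assume that $f\geq0$ and $\lambda=1$. Suppose that $I:=\int\Phi(f)\,dm$ is finite. Put
$$
f^{(1)}=f\one_{\{f\leq4\}},\qquad f^{(i)}=f\one_{\{2^{2^{i-1}}<f\leq2^{2^i}\}}\quad(i\geq2).
$$
Then $\sum_ii\|f^{(i)}\|_1\leq CI$. The function $f^{(i)}$ satisfies \eqref{size} with $\eta=1/i$ and $\ell=i+2$. Let $\tO^{(i)}$, $F_1^{(i)}$ and $F_2^{(i)}$ be given by Theorem \ref{thm local}. We have
$$
\sum_im(\tO^{(i)})+\sum_i\|F_1^{(i)}\|_1\leq CI.
$$
Also, by the Cauchy-Schwarz inequality,
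$$
\sum_i\|F_2^{(i)}\|_2\leq C\sum_i\frac1i\big(i\|f^{(i)}\|_1\big)^{1/2}\leq CI^{1/2}.
$$
Outside $\bigcup_i\tO^{(i)}$, Lemma \ref{lem resolvent} (vi) gives
$$
H^\sharp f\leq6\cM f+\sum_iF_1^{(i)}+\sum_iF_2^{(i)}.
$$
Now \eqref{main estimate} follows from Chebyshev's inequality and the weak type $(1,1)$ of $\cM$.

\smallskip
\noindent\textbf{Step 2} (Convergence). Let $\int\Phi(|f|)\,dm<\infty$ and $b>0$. The function $f\one_{\{|f|\leq b\}}$ belongs to $L_2$, so Lemma \ref{lem L2} applies to it. Hence for every $\lambda>0$,
$$
m\Big\{\limsup_{N,N'\to\infty}|H_Nf-H_{N'}f|>2\lambda\Big\}\leq C\int_{\{|f|>b\}}\Phi(|f|/\lambda)\,dm.
$$
The right-hand side tends to zero as $b\to\infty$. \qed

\section{Proof of Theorem \ref{thm lower}}

We first construct a function which the forward walk spreads out in one step, while the backward walk keeps it concentrated for many steps.

\begin{lemma}\label{lem model}
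For each integer $j\geq1$ there are an integer $P$, a finitely supported probability measure $\nu$ on $\bZ$, and sets $E,B\subset\bZ_P$ such that $\phi=4^j\one_E$ has the following properties.

(i) $\|\phi\|_1\leq4$ and $\|(1/3-\nu*\phi)_+\|_1\leq2^{3-j}$.

(ii) $B$ has measure at most $2^{3-j}$, and $\check\nu^{*k}*\phi=0$ outside $B$ for $0\leq k\leq j$.
\end{lemma}

\begin{proof}
Let $L=4^j$ and $d=L^2$, and let $e_1,\dots,e_d$ be the standard basis of $\bZ^d$. For $k\geq0$ consider the simplices
$$
A_k=\Big\{x\in\bZ^d:\ x_i\leq0\text{ for all }i,\ \ \sum_ix_i=-d-k\Big\}.
$$
Then $A_k-e_i\subset A_{k+1}$, and $|A_k|=\binom{2d+k-1}{d-1}\leq2^k|A_0|$. Put
$$
D=\{a+e_i:\ a\in A_0,\ 1\leq i\leq d,\ a_i=0\}.
$$
A point of $D$ has exactly one positive coordinate, so it determines $a$ and $i$. Therefore
$$
|D|=d\binom{2d-2}{d-2}=\kappa d|A_0|,\qquad \kappa:=\frac{d-1}{2d-1}\in\Big[\frac13,\frac12\Big].
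$$

Let $P=(d+2)^d$, and let $\Theta:\bZ^d\to\bZ_P$ be the homomorphism with $\Theta e_i=(d+2)^{i-1}$. It is injective on $\{-d,\dots,1\}^d$, which contains $A_0$ and $D$. Let $\nu$ be uniform on the $d$ integers $(d+2)^{i-1}$.

Choose a random set $\mathcal C\subset\bZ_P$ by including each point independently with probability $1/(L|A_0|)$. Define
$$
Z(x)=|\mathcal C\cap(x-\Theta A_0)|,\qquad E=\{Z\geq1\},\qquad B=\mathcal C+\Theta(A_0\cup\dots\cup A_j).
$$
The vanishing in (ii) holds for every $\mathcal C$. The expected measure of $B$ is at most $2^{j+1}/L=2^{1-j}$.

Each $Z(x)$ is binomial with mean $1/L$. Hence $\bE\phi(x)\leq1$ and
$$
0\leq LZ-\phi\leq L\binom Z2,\qquad \bE\Big[L\binom{Z(x)}2\Big]\leq\frac1{2L}.
$$
Furthermore,
$$
\nu*(LZ)(x)\geq g(x):=\frac Ld\,|\mathcal C\cap(x-\Theta D)|.
$$
The random variable $g(x)$ has mean $\kappa$ and variance at most $\kappa L/d\leq4^{-j}$. Since
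$$
(1/3-\nu*\phi)_+\leq|g-\kappa|+\nu*(LZ-\phi),
$$
we get $\bE\|(1/3-\nu*\phi)_+\|_1\leq2^{1-j}$. By Markov's inequality, there is a choice of $\mathcal C$ for which the three quantities in the statement are all at most four times these bounds on their expectations.
\end{proof}

\begin{lemma}\label{lem lazy}
In the setting of Lemma \ref{lem model}, let $0<p<1$ and $N=\lfloor j/p\rfloor$. Let $H_N^0$ be the transform \eqref{def H} on $\bZ_P$ for the measure $(1-p)\delta_0+p\nu$. Then there is $\mathcal R\geq0$ with $\|\mathcal R\|_1\leq8$ such that
$$
H_N^0\phi\geq\tfrac13\log j-\mathcal R\quad\text{outside }B.
$$
\end{lemma}

\begin{proof}
Write $b_{n,k}=\binom nkp^k(1-p)^{n-k}$ and $e=(1/3-\nu*\phi)_+$. For $k\geq1$ we have $\nu^{*k}*\phi\geq1/3-\nu^{*(k-1)}*e$. Hence, outside $B$,
$$
H_N^0\phi\geq\frac13\sum_{n=1}^N\frac{1-b_{n,0}}n-\mathcal R,
$$
where
$$
\mathcal R=\sum_{n=1}^N\frac1n\Big(\sum_{k\geq1}b_{n,k}\,\nu^{*(k-1)}*e+\sum_{k>j}b_{n,k}\,\check\nu^{*k}*\phi\Big).
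$$
Since $\sum_{n\geq1}(1-p)^n/n=\log(1/p)$, the sum $\sum_{n\leq N}(1-b_{n,0})/n$ is at least $\log((N+1)p)\geq\log j$. Also $\sum_{k\geq1}b_{n,k}\leq np$ and $\sum_{k>j}b_{n,k}\leq np/j$. Thus $\|\mathcal R\|_1\leq j\|e\|_1+\|\phi\|_1\leq8$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm lower}.}

\smallskip
\noindent\textbf{Step 1} (The measure). Let $P_j,\nu_j,\phi_j,B_j$ be given by Lemma \ref{lem model}. Put $p_j=2^{-j^2}$ and $N_j=j/p_j$, so that $\sum_{i>j}p_i\leq1/N_j$. Let $\mu_j$ be the image of $\nu_j$ under multiplication by a positive integer $W_j$. We choose these integers inductively so that
$$
W_j\geq N_j|g|\quad\text{whenever }g\in\operatorname{supp}\mu_i\text{ and }i<j.
$$
Define
$$
\mu=\delta_0+\sum_{j\geq1}p_j(\mu_j-\delta_0).
$$
This is a probability measure on $\bZ$, and it does not depend on the dynamical system.

\smallskip
\noindent\textbf{Step 2} (Test functions). Let $\tau$ be the given transformation, so that $x+g=\tau^gx$. Fix $j$ and let $\epsilon>0$. By Rokhlin's lemma, there is a uniformly distributed measurable map $\iota:X\to\bZ_{P_jW_j}$ such that $\iota(\tau x)=\iota(x)+1$ outside a set of measure $\epsilon$. Indeed, let $\iota$ be the level in a tower of height $P_jW_j$ whose remainder has measure at most $\epsilon/2$, and divide the remainder into $P_jW_j$ parts of equal measure.

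Put $\iota'=\lfloor\iota/W_j\rfloor\in\bZ_{P_j}$ and $h_j=\phi_j\circ\iota'$. Then $\|h_j\|_1\leq4$, and for small $\epsilon$,
$$
\|h_j\circ\tau-h_j\|_1\leq8/W_j+4^j\epsilon\leq9/W_j.
$$
Let $T_j=(1-p_j)I+p_jT_{\mu_j}$, so that $T-T_j=\sum_{i\neq j}p_i(T_{\mu_i}-I)$. When this operator is applied to $h_j$, the terms with $i<j$ contribute at most $9/N_j$ to the $L_1$-norm. Those with $i>j$ contribute at most $8/N_j$. Since $T$ and $T_j$ are commuting contractions,
$$
\|T^nh_j-T_j^nh_j\|_1\leq17n/N_j,
$$
and the same holds for the adjoints. Therefore, replacing $T$ by $T_j$ changes $H_{N_j}h_j$ by at most $34$ in $L_1$.

The truncated transform for $T_j$ involves only finitely many powers of $\tau$, and their exponents are multiples of $W_j$. So, for small $\epsilon$, its value on $h_j$ differs from $(H^0_{N_j}\phi_j)\circ\iota'$ by at most $1$ in $L_1$. By Lemma \ref{lem lazy} and Chebyshev's inequality, for $j\geq2$,
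$$
m\Big\{H_{N_j}h_j<\frac16\log j\Big\}\leq2^{3-j}+\frac{6\cdot43}{\log j}.
$$

\smallskip
\noindent\textbf{Step 3} (Divergence). The function $h_j$ is $L_j=4^j$ times the indicator of a set of measure at most $4/L_j$. Moreover, $\log j/\log\log L_j\to1$. By Step 2 and Lemma \ref{lem L2}, we may apply Lemma \ref{lem divergence} with $\gamma=\log\log$. This gives the required function. \qed

\section{Further discussions}\label{sec further}

We first show that the group structure in Theorem \ref{thm upper} cannot be dropped. An operator on $L_1$ of a standard probability space is \emph{doubly stochastic} if it is positive, preserves integrals and fixes the constants. For such $T$ we define $H_N$ by the first formula in \eqref{def H}. Part (i) below is the classical dilation argument, included for comparison.

\begin{theorem}\label{thm general}
(i) If $T$ is doubly stochastic and $f\in L\log L$, then $H^\sharp f\in L_1$ and $H_Nf$ converges almost everywhere.

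(ii) There is a doubly stochastic $T$ with the following property. For every nondecreasing $\Psi\geq0$ with $\Psi(t)=o(t\log t)$, some nonnegative $f\in L_1$ satisfies $\int\Psi(f)\,dm<\infty$ and $\sup_NH_Nf=\infty$ almost everywhere.
\end{theorem}

\begin{proof}
(i) Let $(X_n)_{n\in\bZ}$ be the stationary Markov chain with transition operator $T$. Then $H_Nf(X_0)$ is the conditional expectation of $\sum_{n\leq N}(f(X_n)-f(X_{-n}))/n$ given $X_0$. By Cotlar's theorem and interpolation, these sums converge almost surely and have an integrable majorant. The claim follows by conditional dominated convergence.

(ii) For $n\geq2$, consider $\{0,1,\dots,n\}$ with mass $n^{-2}$ at each positive point and mass $1-1/n$ at $0$. Take the chain which moves from $k\geq1$ to $k-1$. From $0$ it jumps to $n$ with probability $n^{-2}/(1-1/n)\leq2n^{-2}$, and otherwise it stays at $0$. The given measure is stationary.

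Let $T_n^*$ be the transition operator, so that $T_n$ describes the evolution of densities, and let $h_n=n^2\one_{\{1\}}$. For $1\leq k<n$ we have
$$
T_n^kh_n(0)\geq(1-2n^{-2})^{k-1}\geq1-2/n,\qquad T_n^{*k}h_n(0)=0.
$$
Hence $H_{n-1}h_n\geq(1-2/n)\log n$ on a set of measure $1-1/n$. Now let $T$ be the operator of the product of all these chains, and regard $h_n$ as a function of the $n$-th coordinate. By (i), Lemma \ref{lem divergence} applies with $\gamma=\log$ and $L_n=n^2$.
\end{proof}

Since the constant in Theorem \ref{thm upper} is absolute, the estimate passes to arbitrary L\'evy operators. Let $(X_t)$ be a L\'evy process in $\bR^d$ with $\bE e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$ and $\psi\not\equiv0$. The zero set of $\psi$ is a proper closed subgroup, so it is a null set. Let $\cH_\psi$ be the Fourier multiplier on $L_2(\bR^d)$ with symbol $\arg\psi\in[-\pi/2,\pi/2]$. For a pure drift on $\bR$, it is a multiple of the classical Hilbert transform.

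\begin{corollary}
For $f\in L_1(\bR^d)\cap L_2(\bR^d)$ and $\lambda>0$,
$$
|\{|\cH_\psi f|>\lambda\}|\leq C\int_{\bR^d}\Phi(|f|/\lambda)\,dx,
$$
where $C$ is independent of $d$ and $\psi$.
\end{corollary}

\begin{proof}
For $n\in\{2,4,8,\dots\}$, approximate the law of $-X_{1/n}$ by a finitely supported probability measure $\mu_n$. We do this so that $\hat\mu_n(\xi)=\sum_g\mu_n(g)e^{-i\xi\cdot g}$ satisfies
$$
|\hat\mu_n(\xi)-e^{-\psi(\xi)/n}|\leq n^{-2}\qquad\text{for }|\xi|\leq n.
$$
Then $n(1-\hat\mu_n)\to\psi$ pointwise. The countable group generated by the support of $\mu_n$ acts on $\bR^d$ by translations. The corresponding operator $\cH_{n^2}$ has the bounded symbol
$$
-2i\arg\big(1+n^2(1-\hat\mu_n)\big),
$$
which converges almost everywhere to $-2i\arg\psi$. So $\cH_{n^2}f\to-2i\cH_\psi f$ in $L_2$. By Theorem \ref{thm upper} and Lemma \ref{lem resolvent} (vi), these functions satisfy the asserted bound uniformly in $n$. We conclude by applying Fatou's lemma along a subsequence which converges almost everywhere.
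\end{proof}

\appendix
\section{Two auxiliary lemmas}

The first lemma is a standard almost orthogonality argument, in the manner of \cite{DR}.

\begin{lemma}\label{lem partial sums}
Let $T=T_\mu$ and $w_j\in L_2$ for $j\geq0$. Then
$$
\Big\|\sup_J\Big|\sum_{0\leq j<J}\vartheta_j^{1/2}(T)w_j\Big|\Big\|_2^2\leq C\sum_j\|w_j\|_2^2.
$$
\end{lemma}

\begin{proof}
We may assume that only finitely many $w_j$ are nonzero. Put $G_j=\vartheta_j^{1/2}(T)w_j$ and $F=\sum_jG_j$. Since $\sum_j\vartheta_j\leq4$, duality gives $\|F\|_2^2\leq4\sum_j\|w_j\|_2^2$. Write
$$
\sum_{j<J}G_j=(I-R_{2^J})F+E_J,\qquad E_J=\sum_{j<J}R_{2^J}G_j-\sum_{j\geq J}(I-R_{2^J})G_j.
$$
The first term is bounded pointwise by $2\cM F$. By \eqref{symbols},
$$
|r_{2^J}|\leq(2^J|\zeta|)^{-1/2},\qquad |1-r_{2^J}|\leq(2^J|\zeta|)^{1/2}.
$$
Hence $\|E_J\|_2\leq\sum_j2^{-|j-J|/2}\|w_j\|_2$. It remains to use $\sup_J|E_J|^2\leq\sum_J|E_J|^2$ and Young's inequality.
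\end{proof}

\begin{lemma}\label{lem divergence}
Let $T$ be doubly stochastic, and assume that $H^\sharp g<\infty$ almost everywhere for every bounded $g$. Let $\gamma$ be $\log$ or $\log\log$. Suppose that there are $c>0$, numbers $L_j\to\infty$, integers $N_j$ and sets $E_j$ such that
$$
m(E_j)\leq4/L_j,\qquad m\{H_{N_j}(L_j\one_{E_j})\geq c\gamma(L_j)\}\to1.
$$
Then for every nondecreasing $\Psi\geq0$ with $\Psi(t)=o(t\gamma(t))$, there is a nonnegative $f\in L_1$ such that $\int\Psi(f)\,dm<\infty$ and $\sup_NH_Nf=\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Replacing $\Psi(t)$ by $\Psi(t)+t$, we may assume that $\Psi(t)\geq t$. We choose functions $f_n=a_n\one_{E_{j_n}}$ inductively. Given $f_1,\dots,f_{n-1}$, take $b_n\geq n$ such that
$$
m\{H^\sharp(f_1+\dots+f_{n-1})>cb_n/2\}\leq2^{-n}.
$$
Put $a_n=b_nL_{j_n}/\gamma(L_{j_n})$, where $j_n$ is so large that
\begin{gather*}
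m\{H_{N_{j_n}}f_n<cb_n\}\leq2^{-n},\qquad a_n\geq\sum_{i<n}a_i,\\
(1+\Psi(2a_n))\,m(E_{j_n})\leq2^{-n},\qquad N_{j_i}\|f_n\|_1\leq4^{-n}\quad\text{for all }i<n.
\end{gather*}
The last two requirements can be met because, as $j_n\to\infty$, we have $\Psi(2a_n)=o(b_nL_{j_n})$ and $\|f_n\|_1\leq4b_n/\gamma(L_{j_n})\to0$.

Let $f=\sum_nf_n$. Almost every point lies in finitely many of the sets $E_{j_n}$. If $n$ is the last such index, then $f\leq2a_n$ at that point. Hence $\int\Psi(f)\,dm\leq\Psi(0)+1$. Moreover,
$$
\Big\|H_{N_{j_n}}\sum_{i>n}f_i\Big\|_1\leq2N_{j_n}\sum_{i>n}\|f_i\|_1\leq4^{-n}.
$$
Thus $H_{N_{j_n}}f\geq cb_n/2-1$ outside a set of measure at most $3\cdot2^{-n}$. The Borel-Cantelli lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bellow and A. P. Calder\'on, \emph{A weak-type inequality for convolution products}, in: Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, 1999, 41--48.

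\bibitem{BJR} A. Bellow, R. L. Jones and J. Rosenblatt, \emph{Almost everywhere convergence of convolution powers}, Ergodic Theory Dynam. Systems 14 (1994), 415--432.

\bibitem{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem{Cam} J. T. Campbell, \emph{Spectral analysis of the ergodic Hilbert transform}, Indiana Univ. Math. J. 35 (1986), 379--390.

\bibitem{CO} R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. 4 (1960), 153--160.

\bibitem{Cot} M. Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana 1 (1955), 105--167.

\bibitem{Cuny} C. Cuny, \emph{On the Ritt property and weak type maximal inequalities for convolution powers on $\ell^1(\bZ)$}, arXiv:1601.05618.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

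\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999), 233--265.

\bibitem{HRY} F. Hennecart, G. Robert and A. Yudin, \emph{On the number of sums and differences}, Ast\'erisque 258 (1999), 173--178.

\bibitem{Pet} K. Petersen, \emph{Another proof of the existence of the ergodic Hilbert transform}, Proc. Amer. Math. Soc. 88 (1983), 39--43.

\bibitem{Rota} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{Sato} R. Sato, \emph{On the ergodic Hilbert transform for operators in $L_p$, $1<p<\infty$}, Canad. Math. Bull. 30 (1987), 210--214.

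\bibitem{STW} A. Seeger, T. Tao and J. Wright, \emph{Singular maximal functions and Radon transforms near $L^1$}, Amer. J. Math. 126 (2004), 607--647.

\bibitem{SS} D. Spector and C. B. Stockdale, \emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$}, arXiv:2609.05377.

\bibitem{Wed} C. M. Wedrychowicz, \emph{Almost everywhere convergence of convolution powers without finite second moment}, Ann. Inst. Fourier (Grenoble) 61 (2011), 401--415.

\end{thebibliography}

\end{document}
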